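\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tube}{\mathrm{B}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cf}{cf}

\title[Disjoint tilings of $\ell_1(\kappa)$ and compact partitions]
{On the cardinals $\kappa$ for which $\ell_1(\kappa)$ has a disjoint tiling by star-shaped bodies}
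\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize in {\sf ZFC} the infinite cardinals $\kappa$ for which $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies $X+B$, with $X$ compact and $B$ the unit ball. Such a tiling exists exactly when the Baire space of weight $\kappa$ can be partitioned into $\kappa$ compact sets. For $\kappa<\omega_\omega$ this means that $\aT\leq\kappa$. It follows that, consistently with an arbitrarily large continuum, these tilings exist for all $\kappa$ of uncountable cofinality at once. No larger range is possible.

We also find the exact conditions when the tiles are allowed to touch, and when the compactness of $X$ is given up.

These results extend a consistency theorem of Koszmider and Szewczak for $\kappa=\omega_1,\omega_2$ and answer both of their questions.
\end{abstract}

\maketitle

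\section{Introduction}

Sierpi\'nski \cite{sierpinski} showed that a partition of $[0,1]$ into two or more nonempty closed sets must be uncountable. The least size of such a partition is denoted by $\aT$. It lies between the dominating number $\dd$ and $2^\omega$. Both $\aT=\omega_1<2^\omega$ (Stern \cite{stern}) and $\dd=\omega_1<\aT$ (Spinas \cite{spinas}) are consistent; see \cite{miller,brian-borel} for more on this cardinal.

Partitions into closed sets also occur in the geometry of Banach spaces. A \emph{tiling} of a normed space is a cover by closed sets whose interiors are nonempty and pairwise disjoint. It is \emph{disjoint} if the tiles themselves are pairwise disjoint, and \emph{nontrivial} if it has more than one tile. It is \emph{normal} if, for some $0<r<R$, each tile contains a ball of radius $r$ and lies in a ball of radius $R$. A \emph{body} is a nonempty set equal to the closure of its interior. A set is \emph{star-shaped} if one of its points is joined to all the others by segments inside the set.

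Let $B$ be the closed unit ball of $\ell_1(\kappa)$. Klee \cite{klee} constructed a disjoint tiling of $\ell_1(\kappa)$ by translates of $B$ whenever $\kappa^\omega=\kappa$. For infinite $\kappa<2^\omega$ there is no tiling by balls at all, by a theorem of De Bernardi, Russo, Sezgek and Somaglia \cite{drss}. Koszmider and Szewczak \cite[Theorem 1.1]{ks} discovered that Klee's theorem can survive below the continuum if the centers are replaced by compact sets. For $\kappa\in\{\omega_1,\omega_2\}$ they forced a large continuum together with a normal disjoint tiling of $\ell_1(\kappa)$ by star-shaped bodies $X+B$ with $X$ compact. They also excluded such tilings, even with $X$ separable, for uncountable $\kappa$ of countable cofinality \cite[Theorem 1.2]{ks}. They asked whether their positive result, at least with $X$ separable, extends to $\omega_n$ for $n\geq3$, and whether $\ell_1(\omega_\omega)$ can have a normal disjoint tiling by star-shaped bodies \cite[Question 1.3]{ks}.

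Our main result replaces their forcing construction by an equivalence, valid in {\sf ZFC} for every $\kappa$. For nonempty $X\subseteq\ell_1(\kappa)$ and $r>0$ we call
$$\tube(X,r)=\{y\in\ell_1(\kappa):\dist(y,X)\leq r\}$$
the \emph{tube} with \emph{core} $X$ and radius $r$. It equals $X+rB$ when $X$ is compact. We write $\kappa^\N$ for the countable power of the discrete space $\kappa$, and reserve $\kappa^\omega$ for its cardinality.

\begin{theorem}\label{thm:main}
For every infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies $X+B$ with $X$ compact.
\item For every $\eps>0$ there is a family $\X$ of nonempty compact sets of diameter at most $\eps$ such that $\dist(X,X')>2$ for distinct $X,X'\in\X$, and the sets $X+B$, $X\in\X$, cover $\ell_1(\kappa)$.
\item $\ell_1(\kappa)$ has a nontrivial disjoint tiling by tubes with separable cores and arbitrary radii.
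\item $\kappa^\N$ can be partitioned into at most $\kappa$ compact sets.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:tube} gives (2)$\Rightarrow$(1)$\Rightarrow$(3). For (4)$\Rightarrow$(2) see Section~\ref{sec:sufficiency}, and for (3)$\Rightarrow$(4) see Section~\ref{sec:necessity}.
\end{proof}

Condition (4) can be evaluated using work of Brian and Miller \cite{brian-miller} and of Brian \cite{brian-polish}. Let $\cf[\kappa]^\omega$ be the least size of a family of countable subsets of $\kappa$ which is cofinal, under inclusion, among all such subsets.

\begin{corollary}\label{cor:values}
The conditions of Theorem~\ref{thm:main} imply that $\aT\leq\kappa=\cf[\kappa]^\omega$, and hence that $\cf(\kappa)>\omega$. They are equivalent to
\begin{enumerate}
\item $\aT\leq\kappa$, if $\kappa<\omega_\omega$;
\item $\kappa^\omega=\kappa$, if $\kappa\geq2^\omega$;
\item $\aT\leq\kappa$ and $\cf(\kappa)>\omega$, for every $\kappa$, if $0^\dagger$ does not exist.
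\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:consistency}
Assume $V=L$, and let $\lambda$ be a cardinal of uncountable cofinality. After adding $\lambda$ random reals, $2^\omega=\lambda$ and, for every $\kappa$ of uncountable cofinality, $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies $X+B$ with $X$ compact.
\end{theorem}
\begin{proof}[Proof of Corollary~\ref{cor:values} and Theorem~\ref{thm:consistency}]
See Section~\ref{sec:values}.
\end{proof}

With $\lambda>\omega_\omega$, this answers the first question of \cite{ks} positively for all $n$ in a single model. By Corollary~\ref{cor:values}, the range of $\kappa$ in Theorem~\ref{thm:consistency} cannot be enlarged. Item (2) of the corollary also settles the case in which the Singular Cardinal Hypothesis fails, which was set aside in \cite{ks}.

The same method shows what happens if disjointness or compactness is dropped.

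\begin{theorem}\label{thm:touching}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\ell_1(\kappa)$ has a tiling by tubes with compact cores if and only if $\dd\leq\kappa=\cf[\kappa]^\omega$.
\item If $\kappa$ is uncountable, then $\ell_1(\kappa)$ has a tiling by tubes with separable cores if and only if $\kappa=\cf[\kappa]^\omega$.
\end{enumerate}
In both cases the tubes can be given radius $1$ and cores of diameter at most any prescribed $\eps\in(0,1]$. They then form a normal tiling by star-shaped bodies.
\end{theorem}
\begin{proof}
See Sections~\ref{sec:sufficiency} and~\ref{sec:necessity}.
\end{proof}

\begin{theorem}\label{thm:star}
Let $\kappa$ be infinite. The space $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies if and only if $\aT\leq\kappa$. In that case, for any $\eps\in(0,1]$, the tiles can be taken of the form $\tube(X,1)$ with $\diam(X)\leq\eps$. Each of them then lies between concentric balls of radii $1$ and $1+\eps$.
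\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:segment}. For sufficiency see Section~\ref{sec:sufficiency}.
\end{proof}

Theorem~\ref{thm:touching} shows that neither disjointness nor normality is needed in \cite[Theorem 1.2]{ks}. Theorem~\ref{thm:star} answers the second question of \cite{ks} positively, because $\aT<\omega_\omega$ holds under {\sf CH} and in the models of Theorem~\ref{thm:consistency}. Disjointness does make a difference: in Spinas's model, $\ell_1(\omega_1)$ has a normal tiling by star-shaped bodies $X+B$ with $X$ compact, but it has no nontrivial disjoint tiling.

The consequence for approximation theory noted in \cite{ks} carries over to all cardinals satisfying Theorem~\ref{thm:main}. If $\X$ is as in (2), then each point is within distance $1$ of exactly one member of $\X$, and so has a nearest point in $\bigcup\X$. Nearest points cannot be selected continuously, since $\bigcup\X$ is disconnected.

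Covering a point $x$ by the ball centered at $x+1_\alpha$, where $1_\alpha$ is the unit vector of an unused coordinate, is Klee's idea. Doing this for a compact set of points at once is the idea of \cite{ks}. The new feature of our construction is that it has only $\omega_1$ steps, whatever $\kappa$ is, with up to $\kappa$ tiles added in each step. Each step covers a closed set, so the part still to be covered is always a $G_\delta$ set. Our converse develops the proof of \cite[Proposition 4.1]{ks}, which builds one sequence of small moves along unused coordinates. We build a $\kappa$-branching tree of such moves.

Section~\ref{sec:prelim} collects the lemmas we need. The tilings are constructed in Section~\ref{sec:positive}, and the converse implications are proved in Section~\ref{sec:negative}. Section~\ref{sec:values} deals with condition (4). We have not been able to decide the following question, which by Theorem~\ref{thm:main} is all that separates our criterion from a purely arithmetical one.

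\begin{question}
Does {\sf ZFC} prove that $\kappa^\N$ can be partitioned into $\kappa$ compact sets whenever $\aT\leq\kappa=\cf[\kappa]^\omega$?
\end{question}

By Corollary~\ref{cor:values}, a counterexample would require $\omega_\omega<\kappa<2^\omega$ and the existence of $0^\dagger$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is an infinite cardinal, $\N=\{0,1,\dots\}$, and $\ell_1(\kappa)$ is the real space with its norm topology. Its density is $\kappa$. For $S\subseteq\kappa$ we regard $\ell_1(S)$ as a subspace of $\ell_1(\kappa)$, and $x|S$ is the coordinate projection of $x$ onto it. The support of $x$ is $\supp(x)$. Every separable subset of $\ell_1(\kappa)$ lies in $\ell_1(S)$ for some countable $S$.

The set of finite sequences in $\kappa$ is $\kappa^{<\N}$. The length of $s$ is $|s|$, its extension by $\beta$ is $s^\frown\beta$, and $f|n$ is the initial segment of $f$ of length $n$.

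The first lemma is a variant of \cite[Lemmas 2.3 and 2.4]{ks}.

\begin{lemma}\label{lem:tube}
Let $T=\tube(X,r)$ be a tube.
\begin{enumerate}
\item $T$ is the closure of the open set $\{y:\dist(y,X)<r\}$, so it is a body. If $X$ is compact, then $T=X+rB$.
\item If $y\notin T$, then $\dist(y,X)\geq r+\dist(y,T)$.
\item If $r=1$, $\diam(X)\leq\eps\leq1$ and $c\in X$, then $c+B\subseteq T\subseteq c+(1+\eps)B$, and $T$ is star-shaped with respect to $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y\in T$ and $\delta>0$, and take $x\in X$ with $\|y-x\|<r+\delta$. The point $x+\frac{r}{r+\delta}(y-x)$ is at distance less than $r$ from $x$ and less than $\delta$ from $y$. If $X$ is compact, the distance to $X$ is attained.

(2) For $x\in X$, the point of the segment $[x,y]$ at distance $r$ from $x$ belongs to $T$. Hence $\|y-x\|\geq r+\dist(y,T)$.

(3) The inclusions are clear. Let $y\in T$, $t\in[0,1]$ and $\delta>0$, and take $x\in X$ with $\|y-x\|\leq1+\delta$. Since $\|c-x\|\leq1$, we have $\|tc+(1-t)y-x\|\leq1+\delta$. As $\delta$ is arbitrary, $tc+(1-t)y\in T$.
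\end{proof}

\begin{lemma}\label{lem:supports}
Let $X\subseteq\ell_1(\kappa)$ be nonempty, $y\in\ell_1(\kappa)$ and $\delta>0$. Let $(w_i)_{i\in I}$ be vectors with pairwise disjoint supports. Then
$$\dist(y+w_i,X)\geq\dist(y,X)+\|w_i\|-\delta$$
for all but finitely many $i$ if $X$ is compact, and for all but countably many $i$ if $X$ is separable.
\end{lemma}
\begin{proof}
There is $S\subseteq\kappa$, finite in the first case and countable in the second, such that $\|(y-x)|(\kappa\setminus S)\|\leq\delta/2$ for all $x\in X$. At most $|S|$ of the supports meet $S$. If $A=\supp(w_i)$ misses $S$, then for every $x\in X$
$$\|y+w_i-x\|\geq\|y-x\|+\|w_i\|-2\|(y-x)|A\|\geq\|y-x\|+\|w_i\|-\delta.\qedhere$$
\end{proof}

We use the following known facts; see \cite[Section 2]{brian-borel}, which extends \cite[Theorem 3]{miller}.
\begin{itemize}
\item $\aT$ is the least size of a partition of $\N^\N$ into compact sets, and every Polish space can be partitioned into at most $\aT$ compact sets.
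\item $\dd$ is the least size of a cover of $\N^\N$ by compact sets, and $\omega_1\leq\dd\leq\aT$.
\end{itemize}
Since nonempty Polish spaces are continuous images of $\N^\N$, each of them is covered by $\dd$ compact sets.

The next observation is made, in other words, in the introduction of \cite{ks}.

\begin{lemma}\label{lem:segment}
Every tiling of $\ell_1(\kappa)$ has at most $\kappa$ members. If some nontrivial disjoint tiling exists, then $\aT\leq\kappa$.
\end{lemma}
\begin{proof}
The interiors of the tiles are pairwise disjoint nonempty open sets. A disjoint tiling induces a nontrivial partition into closed sets of any segment that meets two tiles.
\end{proof}

The proof of the next lemma is the usual Luzin scheme argument, as in \cite[Theorem 7.9]{kechris}.

\begin{lemma}\label{lem:compactpart}
Suppose that $\kappa^\N$ can be partitioned into at most $\kappa$ compact sets, and let $\eps>0$. Then every $G_\delta$ set $G\subseteq\ell_1(\kappa)$ can be partitioned into at most $\kappa$ compact sets of diameter at most $\eps$.
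\end{lemma}
\begin{proof}
Take a complete compatible metric on $G$ and add the norm metric to it. The sum is again complete and compatible. We work in $G$ with this metric.

Let $F\subseteq G$ be an $F_\sigma$ set and let $\delta>0$. Write $F=\bigcup_nC_n$, with $\emptyset=C_0\subseteq C_1\subseteq\cdots$ closed. Cover $G$ by open sets $U_\beta$, $\beta<\kappa$, of diameter at most $\delta$. The sets
$$(C_{n+1}\setminus C_n)\cap\Big(U_\beta\setminus\bigcup_{\gamma<\beta}U_\gamma\Big),\qquad n\in\N,\ \beta<\kappa,$$
partition $F$. Each is the intersection of an open set and a closed set, hence is $F_\sigma$. Each has diameter at most $\delta$ and has its closure inside $F$.

Iterating, we obtain possibly empty $F_\sigma$ sets $H_s$, $s\in\kappa^{<\N}$, such that $H_\emptyset=G$, the set $H_s$ is the disjoint union of the sets $H_{s^\frown\beta}$, $\beta<\kappa$, and
$$\overline{H_{s^\frown\beta}}\subseteq H_s,\qquad\diam(H_{s^\frown\beta})\leq\eps/(|s|+1).$$
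The set $D=\{f\in\kappa^\N:H_{f|n}\neq\emptyset\text{ for all }n\}$ is closed. For $f\in D$, completeness shows that $\bigcap_nH_{f|n}=\bigcap_n\overline{H_{f|n}}$ consists of one point $\pi(f)$. The map $\pi:D\to G$ is a continuous bijection. The required partition consists of the nonempty sets $\pi[\{f\in C\cap D:f(0)=\beta\}]$, where $\beta<\kappa$ and $C$ runs over the given partition of $\kappa^\N$.
\end{proof}

\begin{lemma}\label{lem:closedpart}
Suppose that $\aT\leq\kappa$ and $\eps>0$. Let $E\subseteq\ell_1(\kappa)$ be closed, and let $\F$ be a countable family of nonempty closed subsets of $\ell_1(\kappa)$. Then $E\setminus\bigcup\F$ can be partitioned into at most $\kappa$ closed subsets of $\ell_1(\kappa)$, each of diameter at most $\eps$ and at a positive distance from each member of $\F$.
\end{lemma}
\begin{proof}
Cover $\ell_1(\kappa)$ by open balls $U_\beta$, $\beta<\kappa$, of diameter $\eps$. Fix $\beta$ and put $\F_\beta=\F\cup\{\ell_1(\kappa)\setminus U_\beta\}$. Consider the continuous map
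$$h:\ell_1(\kappa)\to\R^{\F_\beta},\qquad h(x)=(\dist(x,F))_{F\in\F_\beta}.$$
The preimage of the Polish space $(0,\infty)^{\F_\beta}$ is $U_\beta\setminus\bigcup\F$. Partition this Polish space into at most $\aT$ compact sets. Their preimages are closed in $\ell_1(\kappa)$, and they partition $U_\beta\setminus\bigcup\F$. Each is at a positive distance from each $F\in\F$, because the $F$-th coordinate has a positive minimum on a nonempty compact subset of $(0,\infty)^{\F_\beta}$.

Intersect these preimages with the closed set $E\setminus\bigcup_{\gamma<\beta}U_\gamma$. The nonempty sets so obtained, for all $\beta<\kappa$, form the required partition.
\end{proof}

\section{Positive results from partitions and covers}\label{sec:positive}

In the first two subsections $\kappa$ is uncountable. Split $\kappa$ into pairwise disjoint sets $\Gamma_\xi$, $\xi<\omega_1$, each of size $\kappa$, and put
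$$E_\xi=\ell_1\Big(\bigcup_{\eta<\xi}\Gamma_\eta\Big).$$
Thus $E_0=\{0\}$. Since every vector has countable support, $\ell_1(\kappa)=\bigcup_{\xi<\omega_1}E_\xi$.

\subsection{Layers}

\begin{definition}
A \emph{layer} at level $\xi<\omega_1$ is an indexed family $(K_\alpha)_{\alpha\in I_\xi}$ of nonempty closed subsets of $E_\xi$, where $I_\xi\subseteq\Gamma_\xi$. With it we associate the sets
$$X_\alpha=K_\alpha+1_\alpha,\qquad T_\alpha=\tube(X_\alpha,1),\qquad F_\xi=E_\xi\cup\bigcup_{\alpha\in I_\xi}T_\alpha.$$
\end{definition}

Write $x\in\ell_1(\kappa)$ as $u+v$, where $u$ is the coordinate projection of $x$ onto $E_\xi$. Then $\|v\|=\dist(x,E_\xi)$, and for $\alpha\in I_\xi$ we have $v(\alpha)=x(\alpha)$ and
\begin{equation}\label{eq:split}
\dist(x,X_\alpha)=\dist(u,K_\alpha)+\|v-1_\alpha\|.
\end{equation}

The construction rests on the following fact, which holds however many tubes the layer has.

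\begin{lemma}\label{lem:closed}
For every layer at level $\xi$, the set $F_\xi$ is closed.
\end{lemma}
\begin{proof}
Let $x=u+v\in T_\alpha$. By \eqref{eq:split},
$$1\geq\|v-1_\alpha\|=|v(\alpha)-1|+\|v\|-|v(\alpha)|\geq1+\|v\|-2|v(\alpha)|.$$
Hence $|x(\alpha)|\geq\dist(x,E_\xi)/2$.

Now let $z\notin F_\xi$ and $\delta=\dist(z,E_\xi)>0$. Let $U$ be the open ball with center $z$ and radius $\delta/4$. It misses $E_\xi$. If $x\in U\cap T_\alpha$, then
$$|z(\alpha)|\geq|x(\alpha)|-\frac{\delta}{4}\geq\frac12\cdot\frac{3\delta}{4}-\frac{\delta}{4}=\frac{\delta}{8}.$$
Only finitely many coordinates of $z$ are this large, so $U$ meets only finitely many of the closed sets $T_\alpha$. None of them contains $z$. Removing them from $U$ leaves a neighborhood of $z$ disjoint from $F_\xi$.
\end{proof}

\subsection{Systems of layers}

Given layers at all levels $\eta<\xi$, put
$$G_\xi=E_\xi\setminus\bigcup_{\eta<\xi}F_\eta.$$
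Since $\xi$ is countable, Lemma~\ref{lem:closed} shows that $G_\xi$ is a $G_\delta$ set.

\begin{definition}
A \emph{system} consists of one layer at each level $\xi<\omega_1$, such that
$$G_\xi\subseteq\bigcup_{\alpha\in I_\xi}K_\alpha\subseteq\overline{G_\xi}\quad\text{for all }\xi<\omega_1.$$
It is \emph{strict} if, for every $\xi$, the sets $K_\alpha$, $\alpha\in I_\xi$, are pairwise disjoint, and $\dist(K_\alpha,F_\eta)>0$ for all $\alpha\in I_\xi$ and $\eta<\xi$.
\end{definition}

\begin{proposition}\label{prop:system}
Every system has the following properties.
\begin{enumerate}
\item The tubes $T_\alpha$, $\alpha\in\bigcup_{\xi<\omega_1}I_\xi$, cover $\ell_1(\kappa)$.
\item If $\alpha,\beta\in I_\xi$ are distinct, then $\dist(X_\alpha,X_\beta)=2+\dist(K_\alpha,K_\beta)$.
\item If $\alpha\in I_\xi$, $\beta\in I_\eta$ and $\eta<\xi$, then $\dist(X_\alpha,X_\beta)\geq2+\dist(K_\alpha,F_\eta)$.
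\item If the system is strict, then the tubes $T_\alpha$ are pairwise disjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We show by induction on $\xi$ that $E_\xi$ is covered. A point of $G_\xi$ belongs to some $K_\alpha$, and $K_\alpha\subseteq T_\alpha$. Any other point of $E_\xi$ belongs to $F_\eta$ for some $\eta<\xi$. It is therefore in one of the tubes, or in $E_\eta$, which is already covered.

(2) All vectors of $K_\alpha\cup K_\beta$ vanish at $\alpha$ and at $\beta$.

(3) If $y\in G_\xi$, then $y\notin T_\beta$. Since $T_\beta\subseteq F_\eta$, Lemma~\ref{lem:tube}(2) gives
$$\dist(y,X_\beta)\geq1+\dist(y,F_\eta).$$
By continuity this holds on $\overline{G_\xi}$, and so on $K_\alpha$. Both $K_\alpha$ and $X_\beta$ lie in $E_\xi$, whose vectors vanish at $\alpha$. Hence
$$\dist(X_\alpha,X_\beta)=1+\dist(K_\alpha,X_\beta)\geq2+\dist(K_\alpha,F_\eta).$$

(4) Tubes from different layers are disjoint by (3). Suppose that $\alpha,\beta\in I_\xi$ are distinct and $x=u+v\in T_\alpha\cap T_\beta$. By \eqref{eq:split} and the inequality $\|v-1_\alpha\|+\|v-1_\beta\|\geq2$,
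$$2\geq\dist(x,X_\alpha)+\dist(x,X_\beta)\geq\dist(u,K_\alpha)+\dist(u,K_\beta)+2.$$
As $K_\alpha$ and $K_\beta$ are closed, $u$ belongs to both, contrary to strictness.
\end{proof}

\subsection{Proofs of the existence statements}\label{sec:sufficiency}

In each proof we build a system by recursion on $\xi<\omega_1$. At step $\xi$ we choose at most $\kappa$ nonempty closed sets and index them injectively by a subset $I_\xi$ of $\Gamma_\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (4)$\Rightarrow$(2)]
The space $\N^\N$ is not $\sigma$-compact, so (4) implies that $\kappa$ is uncountable. At step $\xi$, use Lemma~\ref{lem:compactpart} to partition the $G_\delta$ set $G_\xi$ into at most $\kappa$ compact sets of diameter at most $\eps$. Take them as the layer at level $\xi$.

These compact sets are at positive distances from one another, and from each of the closed sets $F_\eta$, $\eta<\xi$. By Proposition~\ref{prop:system}, distinct sets $X_\alpha$ are at distance greater than $2$, and the sets $T_\alpha=X_\alpha+B$ cover $\ell_1(\kappa)$.
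\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:star}]
Since $\aT\leq\kappa$, the cardinal $\kappa$ is uncountable. At step $\xi$, apply Lemma~\ref{lem:closedpart} to $E_\xi$ and $\{F_\eta:\eta<\xi\}$, and take the resulting partition of $G_\xi$ as the layer. The system is strict, so its tubes are pairwise disjoint and cover the space. They have the required shape by Lemma~\ref{lem:tube}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:touching}]
In both cases $\kappa$ is uncountable and $\kappa=\cf[\kappa]^\omega$. So $\ell_1(\kappa)$ is the union of $\kappa$ subspaces $\ell_1(S)$ with $S$ countable. Consequently it has a cover by $\kappa$ closed separable sets of diameter at most $\eps$. If $\dd\leq\kappa$, we may take these sets compact. At step $\xi$, let the layer consist of the nonempty intersections of $\overline{G_\xi}$ with the members of this cover.

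By Proposition~\ref{prop:system}, the tubes cover the space and the cores are at mutual distances at least $2$. Hence the sets $\{y:\dist(y,X_\alpha)<1\}$ are pairwise disjoint. These sets are the interiors of the tubes. Indeed, suppose that $\dist(y,X_\alpha)=1$. As $X_\alpha$ is separable, there is a coordinate $\gamma$ at which $y$ and all vectors of $X_\alpha$ vanish. Then $y+t1_\gamma\notin T_\alpha$ for every $t>0$. Thus the tubes form a tiling, and Lemma~\ref{lem:tube} gives the remaining properties.
\end{proof}

\section{Negative results for compact and separable cores}\label{sec:negative}

\subsection{A tree outside the interiors}

\begin{proposition}\label{prop:tree}
Let $\T$ be a tiling of $\ell_1(\kappa)$ by tubes, not necessarily disjoint. Suppose that either
\begin{enumerate}
\item[(a)] all the cores are compact, or
\item[(b)] $\kappa$ is uncountable and all the cores are separable.
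\end{enumerate}
Then there is a continuous map $\phi:\kappa^\N\to\ell_1(\kappa)$ such that, for every $T\in\T$, the closed set $\phi^{-1}[T]$ is compact in case (a) and separable in case (b).
\end{proposition}
\begin{proof}
Let \emph{few} mean finitely many in case (a) and countably many in case (b). In both cases few implies fewer than $\kappa$. For $T=\tube(X_T,r_T)\in\T$ consider the $1$-Lipschitz function $g_T(x)=\dist(x,X_T)-r_T$, and put
$$N=\{x\in\ell_1(\kappa):g_T(x)\geq0\text{ for all }T\in\T\}.$$
If $g_T(x)=0$ for one tile $T$, then $x\in N$. Indeed, by Lemma~\ref{lem:tube}(1), $x$ is in the closure of the interior of $T$. So it is not in the interior of any other tile $T'$, and hence $g_{T'}(x)\geq0$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $-t\leq g_T(z)<0$, then for all but few $\beta<\kappa$ there is $t'\in(0,2t]$ with $z+t'1_\beta\in N$.}

Apply Lemma~\ref{lem:supports} to the vectors $2t1_\beta$, with $\delta=t$. For all but few $\beta$ we get $g_T(z+2t1_\beta)\geq g_T(z)+t\geq0$. The intermediate value theorem gives $t'\in(0,2t]$ with $g_T(z+t'1_\beta)=0$, as needed. Taking $z\in X_T$ and $t=r_T$, we see in particular that $N\neq\emptyset$.

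\smallskip
\noindent\textbf{Step 2.} \emph{Let $y\in N$, $t>0$ and $\Lambda\subseteq\kappa$ with $|\Lambda|<\kappa$. There is a vector $w$, with finite support disjoint from $\Lambda$, such that $t\leq\|w\|\leq3t$ and $y+w\in N$.}

Pick $\alpha\notin\Lambda$ and put $z=y+t1_\alpha$. If $z\in N$, take $w=t1_\alpha$. Otherwise $g_T(z)<0$ for some $T$, and $g_T(z)\geq g_T(y)-t\geq-t$. By Step 1 there are $\beta\notin\Lambda\cup\{\alpha\}$ and $t'\in(0,2t]$ such that $w=t1_\alpha+t'1_\beta$ works.

\smallskip
\noindent\textbf{Step 3.} \emph{The map $\phi$.}

Fix $y_\emptyset\in N$. For nonempty $s\in\kappa^{<\N}$ we choose vectors $w_s$ with pairwise disjoint finite supports, such that
$$2^{-|s|}\leq\|w_s\|\leq3\cdot2^{-|s|}\quad\text{and}\quad y_s:=y_\emptyset+\sum_{k=1}^{|s|}w_{s|k}\in N.$$
To do this, list $\kappa^{<\N}$ in order type $\kappa$. On reaching $s$, treat those of $s|1,s|2,\dots,s$ that have not yet been treated, in this order. Each time, apply Step 2 with $\Lambda$ the union of the supports chosen so far. This set always has size less than $\kappa$.

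For $f\in\kappa^\N$ put
$$\phi(f)=y_\emptyset+\sum_{k\geq1}w_{f|k}.$$
Since $\|\phi(f)-y_{f|n}\|\leq3\cdot2^{-n}$, the map $\phi$ is continuous.

\smallskip
\noindent\textbf{Step 4.} \emph{The preimages of the tiles.}

Fix $T\in\T$ and $s\in\kappa^{<\N}$, and let $n=|s|$. Let $J$ be the set of all $\beta<\kappa$ such that $s^\frown\beta$ has an extension in $\phi^{-1}[T]$. For each $\beta\in J$ choose such an extension $f_\beta$. The vectors
$$\phi(f_\beta)-y_s=\sum_{k>n}w_{f_\beta|k},\qquad\beta\in J,$$
have pairwise disjoint supports and norms at least $2^{-n-1}$. Apply Lemma~\ref{lem:supports} to them at the point $y_s\in N$, with $\delta=2^{-n-2}$. For all but few $\beta\in J$ we obtain
$$g_T(\phi(f_\beta))\geq g_T(y_s)+2^{-n-2}>0.$$
But $\phi(f_\beta)\in T$ for every $\beta\in J$. Therefore $J$ has few elements.

So the closed set $\phi^{-1}[T]$ is the set of branches of a tree in which every node has few immediate successors. In case (a) it is compact. In case (b) the tree is countable, so the set is separable.
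\end{proof}

\subsection{Proofs of the converse implications}\label{sec:necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3)$\Rightarrow$(4)]
By Lemma~\ref{lem:segment}, the tiling has at most $\kappa$ members and $\aT\leq\kappa$. In particular $\kappa$ is uncountable, so Proposition~\ref{prop:tree}(b) applies. As the tiling is disjoint, the preimages of the tiles partition $\kappa^\N$ into at most $\kappa$ closed separable sets. Each of them is Polish, and so splits into at most $\aT\leq\kappa$ compact sets.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:touching}]
By Lemma~\ref{lem:segment} and Proposition~\ref{prop:tree}, the space $\kappa^\N$ is covered by at most $\kappa$ sets, which are compact in case (1) and separable in case (2). In case (1), intersecting them with the closed subspace $\N^\N$ gives $\dd\leq\kappa$. Thus $\kappa$ is uncountable in both cases.

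Each member of the cover lies in $S^\N$ for some countable $S\subseteq\kappa$. Every nonempty countable subset of $\kappa$ is the range of a point of $\kappa^\N$, so these sets $S$ form a cofinal family. Hence $\cf[\kappa]^\omega\leq\kappa$. The reverse inequality holds for every uncountable $\kappa$.
\end{proof}

\section{Compact partitions of $\kappa^\N$}\label{sec:values}

For a completely metrizable space $M$, let $\mathfrak{cov}(M)$ be the least size of a cover of $M$ by Polish subspaces. Let $\mathfrak{par}(M)$ be the least size of a partition of $M$ into Polish subspaces. We quote the following results.
\begin{enumerate}
\item[(i)] If $\kappa$ is uncountable, then $\mathfrak{cov}(\kappa^\N)=\cf[\kappa]^\omega\geq\kappa$. The inequality is strict when $\cf(\kappa)=\omega$ (\cite[Theorem 2.2 and the remarks after Corollary 2.3]{brian-polish}).
\item[(ii)] $\mathfrak{par}(\omega_n^\N)=\omega_n$ for $1\leq n<\omega$ (\cite[Corollary 3.6]{brian-miller}, \cite[Theorem 2.5]{brian-polish}).
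\item[(iii)] If $0^\dagger$ does not exist, then $\mathfrak{par}(M)=\mathfrak{cov}(M)$ for every completely metrizable $M$, and $\cf[\kappa]^\omega=\kappa$ whenever $\cf(\kappa)>\omega$ (\cite[Section 4]{brian-polish}).
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Condition (4) of Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:par}
\aT\leq\kappa\quad\text{and}\quad\mathfrak{par}(\kappa^\N)\leq\kappa.
\end{equation}
Indeed, compact metric spaces are Polish, and a compact partition of $\kappa^\N$ restricts to one of $\N^\N$. Conversely, each Polish piece splits into at most $\aT$ compact sets.

The first assertion now follows from \eqref{eq:par} and (i). Item (1) follows from (ii), and item (3) from (i) and (iii). For item (2), a compact metric space has at most $2^\omega$ points, so condition (4) gives $\kappa^\omega\leq\kappa\cdot2^\omega=\kappa$. Conversely, if $\kappa^\omega=\kappa$, the partition into singletons satisfies condition (4).
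\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Force over $L$ with the measure algebra on $2^\lambda$. Cofinalities are preserved, and $2^\omega=\lambda$ in the extension. A set-generic extension of $L$ does not contain $0^\sharp$, and hence does not contain $0^\dagger$ (see \cite{jech} for these standard facts). By Corollary~\ref{cor:values}(3), it remains to see that $\aT=\omega_1$ in the extension. This is a known property of random extensions of models of {\sf CH}, due to Stern and Kunen (see \cite{stern,miller}). We recall the argument.

In $L$, list all Borel probability measures on $\N^\N$ as $(\mu_\xi)_{\xi<\omega_1}$. Recursively choose countable families $\mathcal C_\xi$ of compact sets. We require that all the chosen sets be pairwise disjoint, and that those chosen at stages $\eta\leq\xi$ have a union of $\mu_\xi$-measure one. This is possible by inner regularity, because the part left uncovered before stage $\xi$ is Borel.

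In the extension, every element of $\N^\N$ has the form $h(\rho|A)$. Here $\rho\in2^\lambda$ is the generic point, $A\in L$ is a countable subset of $\lambda$, and $h:2^A\to\N^\N$ is a Borel function coded in $L$. The image of the product measure under $h$ is some $\mu_\xi$. Since $\rho|A$ avoids all null Borel sets coded in $L$, the point $h(\rho|A)$ belongs to the reinterpretation of a member of $\bigcup_{\eta\leq\xi}\mathcal C_\eta$. The reinterpreted sets remain compact and pairwise disjoint. They therefore partition $\N^\N$ into $\omega_1$ compact sets.
\end{proof}

\end{document}
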